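\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}_1}
\newcommand{\ader}{\partial_\alpha}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\qeff}{q_{\mathrm{eff}}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A short derivation of the effective Hamiltonian\\
for quantum waveguides with bounded curvature and twisting}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

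\begin{abstract}
\noindent
Krej\v{c}i\v{r}\'ik and \v{S}ediv\'akov\'a proved that the Dirichlet
Laplacian in a shrinking tube converges in a norm-resolvent sense to a
one-dimensional Schr\"odinger operator, even if the curvature and the
twisting are discontinuous. We give a short, self-contained proof of their
theorem, with an improved error bound. Instead of regularising the operator,
we insert one regularised test function into the exact resolvent equation.
Two examples show that the hypothesis at infinity cannot be omitted,
and that an auxiliary scale in the original error bound
cannot be taken arbitrarily small.
\end{abstract}

\tableofcontents

%---------------------%
\section{Introduction}
%---------------------%

We consider the Dirichlet Laplacian in a tube $\Omega_\eps\subset\R^3$
of small thickness~$\eps$. The tube is swept out by a planar
cross-section~$\eps\omega$ which travels along a unit-speed curve
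$\Gamma:I\to\R^3$ and turns by an angle~$\theta$ with respect to a
relatively parallel frame. The open interval~$I$ may be bounded or unbounded.

Let~$E_1$ be the lowest eigenvalue of $-\Delta_D^\omega$
and~$\J$ its positive normalised eigenfunction.
After subtraction of the transverse energy $\eps^{-2}E_1$,
only functions of the form $v(s)\J(t)$ keep a finite energy in the limit,
and
\begin{equation}\label{limit}
  -\Delta_D^{\Omega_\eps}-\eps^{-2}E_1
  \ \xrightarrow{\ \eps\to0\ }\
  \Heff:=-\Delta_D^I-\frac{\kappa^2}{4}+C_\omega\,\dot\theta^2 .
\end{equation}
Here $\kappa:=|\ddot\Gamma|$, $C_\omega:=\|\ader\J\|_{L^2(\omega)}^2$
and $\ader:=t_2\partial_{t_1}-t_1\partial_{t_2}$.
Our subject is the proof of~\eqref{limit} when~$\kappa$ and~$\dot\theta$
are bounded but need not be continuous.

\subsection{Known results and the purpose of this paper}

For smooth tubes of circular cross-section, \eqref{limit} goes back to
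Duclos and Exner~\cite{DE}. The twisting term was found by Bouchitt\'e,
Mascarenhas and Trabucho~\cite{BMT} by means of Gamma-convergence,
a method extended to unbounded tubes by de Oliveira~\cite{dO}.

Krej\v{c}i\v{r}\'ik and \v{S}ediv\'akov\'a \cite[Thm.~2.1]{KS} obtained
norm-resolvent convergence, with a rate, for curves of class
$W^{2,\infty}_{\mathrm{loc}}$. The obstacle at this regularity is that
the usual multiplication by the square root of the Jacobian does not
preserve the Sobolev space $W_0^{1,2}$.
They therefore conjugate the operator by a mollified Jacobian.
This gives a form with seven terms in an $\eps$-dependent Hilbert space,
which is compared block by block with the form of an intermediate
decoupled operator. A second comparison then leads to~$\Heff$.

Later treatments require more regularity. The geometry in~\cite{KR} is
smooth. The abstract scheme of~\cite{KRRS} needs a bounded commutator between
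the longitudinal derivative and the transverse spectral projection,
which is a differentiability condition on the coefficients.
We know of no other proof in the generality of~\cite{KS}.

The purpose of this paper is to show that the modified operator,
its Hilbert space and the intermediate operator can all be dispensed with.
What remains is one energy estimate and one test function.
No result of~\cite{KS} is used, although several of its ideas are;
they are identified in the next section.

\subsection{The plan of the paper}

Section~\ref{Sec.main} describes the method and states the result.
The tube and its quadratic form are introduced in Section~\ref{Sec.pre},
and the only smoothing estimate we need is in Section~\ref{Sec.Steklov}.
The proof is in Section~\ref{Sec.proof}.
Section~\ref{Sec.concl}, on which the proof does not depend,
discusses the rate and the hypotheses.

%-----------------------------------------%
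\section{The strategy and the main result}\label{Sec.main}
%-----------------------------------------%

Let $k=(k_1,k_2)$ be the curvature vector in the relatively parallel frame
and let $\eps^2h$ be the Jacobian of the tubular coordinates
$\mathcal{L}:\Omega_0:=I\times\omega\to\Omega_\eps$
(see Section~\ref{Sec.pre}).
The proof rests on three observations.
\begin{enumerate}
\item[(I)]
It suffices to make the substitution $\Psi=\sqrt{h}\,\psi$ in the
\emph{transverse} part of the form. Since~$h$ is affine in the transverse
variables, this needs no regularity of~$k$. It produces the potential
$-\kappa^2/(4h^2)$ and a term $\eps^{-2}b$, where the form~$b$ is
non-negative and vanishes on all products~$v\J$.
\item[(II)]
It suffices to test the resolvent equation with the single function
$\Phi=\sqrt{h/h_\eps}\;v\J$, where~$v$ solves the effective equation
and~$h_\eps$ is~$h$ with~$k$ replaced by a local average~$k^\eps$.
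This function belongs to the form domain and differs from~$v\J$ by a term of
size $\eps|k-k^\eps|$. The singular term $\eps^{-2}b$ is then
removed by one application of the Schwarz inequality.
\item[(III)]
The averages can be taken on the scale~$\eps$ itself.
Then $\eps\dot k^\eps$ is an increment of~$k$,
and it obeys the same kind of local $L^2$ bound as $k-k^\eps$.
\end{enumerate}

The substitution in~(I) is classical~\cite{DE}, and the transverse energy
is treated section by section in~\cite{BMT} and in \cite[Lem.~4.1]{KS}.
The averages, the function~$h_\eps$ and the integration by parts
in~\eqref{parts} below come from~\cite{KS}.
Pairing the two resolvent equations is an idea of Friedlander and
Solomyak~\cite{FS}, also used in~\cite{KS}.
Smoothing a corrector on the scale~$\eps$ is the approach of Zhikov and
Pastukhova to operator estimates in homogenisation~\cite{ZP}.
Our contribution is to combine these ideas so that the smoothing never
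touches the operator.

The hypotheses are those of~\cite{KS}.

\begin{assumption}\label{A1}
The cross-section $\omega\subset\R^2$ is bounded, open and connected, and
\begin{itemize}
\item[\emph{(i)}]
$\Gamma\in W^{2,\infty}_{\mathrm{loc}}(I;\R^3)$ has unit speed
and $\kappa\in L^\infty(I)$;
\item[\emph{(ii)}]
$\theta\in W^{1,\infty}_{\mathrm{loc}}(I)$ and $\dot\theta\in L^\infty(I)$;
\item[\emph{(iii)}]
$\mathcal{L}$ is injective for all small~$\eps$.
\end{itemize}
\end{assumption}

For $f\in L^\infty(I)$, extended to~$\R$ by zero, and $\rho>0$, put
\begin{equation}\label{sigma}
  \sigma_f(\rho):=\sup_{n\in\Z}\ \sup_{|\xi|\le\rho/2}
  \|f(\cdot+\xi)-f\|_{L^2((n,n+1))},
  \qquad
  \sigma_k:=\sigma_{k_1}+\sigma_{k_2}.
\end{equation}

\begin{assumption}\label{A2}
There are positive continuous functions $\delta,\tilde\delta$ such that
$\delta(\eps)$, $\eps/\delta(\eps)$, $\tilde\delta(\eps)$,
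$\sigma_k(\delta(\eps))$ and $\sigma_{\dot\theta}(\tilde\delta(\eps))$
all tend to zero as $\eps\to0$.
\end{assumption}

Since $\sigma_f$ is non-decreasing, Assumption~\ref{A2} is equivalent to
\begin{equation}\label{A2bis}
  \lim_{\rho\to0}\big(\sigma_k(\rho)+\sigma_{\dot\theta}(\rho)\big)=0 .
\end{equation}
By the continuity of translations in~$L^2$,
this holds for bounded~$I$ and for periodic~$k$ and~$\dot\theta$.

Let $U:L^2(\Omega_\eps)\to L^2(\Omega_0)$ be the unitary map
$Uw:=\eps\sqrt{h}\;w\circ\mathcal{L}$.
We identify $L^2(I)$ with the subspace $\{v\J : v\in L^2(I)\}$ of
$L^2(\Omega_0)$ and write~$0^\bot$ for the zero operator on its
orthogonal complement. The quantity to be estimated is
$$
  d(\eps):=\Big\|
  U\big(-\Delta_D^{\Omega_\eps}-\eps^{-2}E_1-i\big)^{-1}U^{-1}
  -(\Heff-i)^{-1}\oplus0^\bot
  \Big\|_{\mathcal{B}(L^2(\Omega_0))} .
$$

\begin{theorem}\label{Thm.main}
Under Assumption~\ref{A1} there are $\eps_0,C>0$ such that
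\begin{equation}\label{bound}
  d(\eps)\le C\big(\eps+\sigma_k(\eps)+\sigma_{\dot\theta}(\eps)\big)
  \qquad\text{for all }\eps\le\eps_0 .
\end{equation}
The constant~$C$ depends only on $\omega$, $\|\kappa\|_\infty$
and $\|\dot\theta\|_\infty$.
\end{theorem}

In terms of the auxiliary scales of~\cite{KS}, this reads as follows.

\begin{corollary}\label{Cor}
Under Assumptions~\ref{A1} and~\ref{A2}, $d(\eps)\to0$ as $\eps\to0$.
Moreover, there is $C>0$ such that, for all small~$\eps$,
\begin{equation}\label{bound.KS}
  d(\eps)\le C\Big(\eps+\sigma_k(\delta(\eps))
  +\big\lceil\eps/\tilde\delta(\eps)\big\rceil\,
  \sigma_{\dot\theta}(\tilde\delta(\eps))\Big).
\end{equation}
\end{corollary}

The bound stated in \cite[Thm.~2.1]{KS} differs from~\eqref{bound.KS} in two
respects. First, it contains additional non-negative terms,
namely~$\eps$ times the supremum norms of the derivatives of the mollified
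curvatures. We do not need them.
Second, it lacks the factor $\lceil\eps/\tilde\delta(\eps)\rceil$.
This factor equals one if $\tilde\delta(\eps)\ge\eps$,
which can always be arranged in Assumption~\ref{A2}.
Hence Corollary~\ref{Cor} gives the theorem of~\cite{KS} for every
admissible~$\delta$ and every~$\tilde\delta$ such that
$\eps/\tilde\delta(\eps)$ is bounded.
Some restriction on~$\tilde\delta$ has to be understood in that theorem:
for completely arbitrary~$\tilde\delta$, the bound without the factor is
false (Example~\ref{Ex.scale}).

%---------------------%
\section{Preliminaries}\label{Sec.pre}
%---------------------%

Put $a:=\sup_{t\in\omega}|t|$. We fix $\eps_0\le1$ so small that
$\eps_0a\|\kappa\|_\infty\le\frac12$ and that~$\mathcal{L}$ is injective
for $\eps\le\eps_0$, and we consider only such~$\eps$.
The notations $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$ with~$C$ depending
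only on $\omega$, $\|\kappa\|_\infty$ and $\|\dot\theta\|_\infty$.
The norm and inner product of $L^2(\Omega_0)$ are $\|\cdot\|$ and
$(\cdot,\cdot)$, the latter linear in its second argument.
Those of $L^2(I)$ carry the subscript~$I$.
Finally, $\nabla'$ is the gradient in $t=(t_1,t_2)$ and
$$
  D:=\partial_s+\dot\theta\,\ader .
$$

\subsection{The frame and the tube}

Let $T:=\dot\Gamma$. The linear equation $\dot M=-(M\cdot\dot T)\,T$ has
bounded coefficients, so it has a unique Lipschitz solution for each initial
value. It conserves $M\cdot T$, and hence the scalar product of any two
solutions normal to~$T$. Two orthonormal normal vectors at one point
therefore generate an orthonormal frame $\{T,M_1,M_2\}$ with
$$
  \dot M_\mu=-k_\mu T,\qquad k_\mu:=M_\mu\cdot\dot T,\qquad |k|=\kappa .
$$
This is the relatively parallel frame of Bishop~\cite{Bishop}. We set
\begin{gather*}
  y(s,t):=\big(t_1\cos\theta(s)-t_2\sin\theta(s),\
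  t_1\sin\theta(s)+t_2\cos\theta(s)\big),
  \\
  \mathcal{L}:=\Gamma+\eps\,(y_1M_1+y_2M_2),\qquad
  \Omega_\eps:=\mathcal{L}(\Omega_0),\qquad
  h:=1-\eps\,k\cdot y .
\end{gather*}
Then $\frac12\le h\le\frac32$.
The function $h(s,\cdot)$ is affine, with $|\nabla'h|=\eps\kappa$.
Direct differentiation gives $Dy=0$, so $D\mathcal{L}=hT$, while
$\eps^{-1}\partial_{t_1}\mathcal{L}$ and $\eps^{-1}\partial_{t_2}\mathcal{L}$
form an orthonormal basis of the normal plane.

The map~$\mathcal{L}$ is a locally bi-Lipschitz homeomorphism onto an open
set. Indeed, $(s,t)\mapsto(s,y)$ is such a map, and in the variables $(s,y)$
the Jacobi matrix of~$\mathcal{L}$ is $(hT,\eps M_1,\eps M_2)$.
Let~$A$ be the value of $(T,\eps M_1,\eps M_2)$ at a given point.
The frame is continuous and $|h-1|\le\frac12$, so near that point
$A^{-1}\mathcal{L}$ is the identity plus a contraction.
Together with the injectivity, this proves the claim.

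\subsection{The quadratic forms}

For a compactly supported Lipschitz function~$w$ on~$\Omega_\eps$
and $\psi:=\eps\,w\circ\mathcal{L}$, the formulae above give
$$
  \int_{\Omega_\eps}|w|^2=\int_{\Omega_0}h\,|\psi|^2,
  \qquad
  \int_{\Omega_\eps}|\nabla w|^2
  =\int_{\Omega_0}\big(h^{-1}|D\psi|^2+\eps^{-2}h\,|\nabla'\psi|^2\big).
$$
For fixed~$\eps$, the sum of the right-hand sides is equivalent to
$\|\psi\|_{W^{1,2}(\Omega_0)}^2$.
Thus $w\mapsto\psi$ maps $W_0^{1,2}(\Omega_\eps)$ onto $W_0^{1,2}(\Omega_0)$,
and the two identities extend to these spaces.

Now put $\Psi:=Uw=\sqrt{h}\,\psi$.
For almost every~$s$ we have $\Psi(s,\cdot)\in W_0^{1,2}(\omega)$,
and an integration by parts in~$t$ yields
$$
  \int_\omega h\,|\nabla'\psi|^2
  =\int_\omega\Big(|\nabla'\Psi|^2
  -\frac{\nabla'h}{2h}\cdot\nabla'|\Psi|^2
  +\frac{\eps^2\kappa^2}{4h^2}|\Psi|^2\Big)
  =\int_\omega\Big(|\nabla'\Psi|^2
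  -\frac{\eps^2\kappa^2}{4h^2}|\Psi|^2\Big).
$$
Consequently, the self-adjoint operator
$H_\eps:=U(-\Delta_D^{\Omega_\eps}-\eps^{-2}E_1)U^{-1}$ has the form
\begin{equation}\label{form}
  Q_\eps(\Phi,\Psi)
  =(h^{-1}D\phi,D\psi)+\eps^{-2}\,b(\Phi,\Psi)
  -\tfrac14\,(h^{-2}\kappa^2\Phi,\Psi),
\end{equation}
whose domain consists of the functions
$\Phi=\sqrt{h}\,\phi$, $\Psi=\sqrt{h}\,\psi$ with
$\phi,\psi\in W_0^{1,2}(\Omega_0)$. Here
$$
  b(\Phi,\Psi):=(\nabla'\Phi,\nabla'\Psi)-E_1(\Phi,\Psi)
$$
is defined on $L^2(I;W_0^{1,2}(\omega))$.
Note that~$\Phi$ and~$\Psi$ are never differentiated in~$s$.
As usual, $b[\Psi]:=b(\Psi,\Psi)$, and likewise for other forms.

For $u\in L^2(\Omega_0)$ we write
$u_1(s):=\int_\omega\J(t)\,u(s,t)\,dt$ and $u^\bot:=u-u_1\J$.
If $u\in W_0^{1,2}(\Omega_0)$, then by density $u_1\in W_0^{1,2}(I)$,
$u^\bot\in W_0^{1,2}(\Omega_0)$ and $\partial_su^\bot=(\partial_su)^\bot$.
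Because~$\omega$ is bounded and connected, $E_1$~is simple and isolated.
Expansion in the eigenfunctions of $-\Delta_D^\omega$ therefore gives,
for $u\in L^2(I;W_0^{1,2}(\omega))$,
\begin{equation}\label{gap}
  \|u^\bot\|^2+\|\nabla'u^\bot\|^2\lesssim b[u^\bot]=b[u]\le\|\nabla'u\|^2 .
\end{equation}

The form of~$\Heff$ is
$\qeff(v,w):=(\dot v,\dot w)_I+C_\omega(\dot\theta^2v,w)_I
-\frac14(\kappa^2v,w)_I$ on $W_0^{1,2}(I)$.
The operator~$\ader$ is skew-symmetric on $W_0^{1,2}(\omega)$
and~$\J$ is real, so $\J\perp\ader\J$.
Since $D(v\J)=\dot v\J+\dot\theta v\,\ader\J$, we obtain
\begin{equation}\label{product}
  \qeff(v,w)=\big(D(v\J),D(w\J)\big)-\tfrac14\,(\kappa^2v\J,w\J).
\end{equation}

%-----------------------------------%
\section{The Steklov approximation}\label{Sec.Steklov}
%-----------------------------------%

For $f\in L^\infty(I)$, extended by zero, let
$f^\eps(s):=\eps^{-1}\int_{-\eps/2}^{\eps/2}f(s+\xi)\,d\xi$.
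This function is Lipschitz and bounded by $\|f\|_\infty$.

\begin{lemma}\label{Lem.Steklov}
For every $v\in W_0^{1,2}(I)$,
$$
  \|(f-f^\eps)\,v\|_I+\eps\,\|\dot f^\eps v\|_I
  \le3\sqrt2\,\sigma_f(\eps)\,\|v\|_{W^{1,2}(I)} .
$$
\end{lemma}

\begin{proof}
Extend~$v$ by zero and put $f_\xi:=f(\cdot+\xi)-f$.
On each interval $(n,n+1)$ we have $|v|^2\le2\|v\|_{W^{1,2}((n,n+1))}^2$.
Summation over~$n$ gives
$\|f_\xi v\|_I\le\sqrt2\,\sigma_f(\eps)\|v\|_{W^{1,2}(I)}$
for $|\xi|\le\eps/2$.
It remains to observe that $f^\eps-f$ is the mean of~$f_\xi$ over
these~$\xi$, and that $\eps\dot f^\eps=f_{\eps/2}-f_{-\eps/2}$.
\end{proof}

%---------------------------------------%
\section{The norm-resolvent convergence}\label{Sec.proof}
%---------------------------------------%

\subsection{Proof of Theorem~\ref{Thm.main}}

Put $\eta:=\eps+\sigma_k(\eps)+\sigma_{\dot\theta}(\eps)$
and $h_\eps:=1-\eps\,k^\eps\cdot y$, so that $\frac12\le h_\eps\le\frac32$.
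Fix $F\in L^2(\Omega_0)$ with $\|F\|=1$, and let
$$
  \Psi:=(H_\eps-i)^{-1}F,\qquad \psi:=h^{-1/2}\Psi\in W_0^{1,2}(\Omega_0).
$$
We need two lemmata, which are proved in the next two subsections.
The first is the energy estimate.

\begin{lemma}\label{Lem.energy}
We have
$$
  \|\Psi\|+\|D\psi\|+\|\partial_s\psi^\bot\|\lesssim1,
  \qquad
  b[\Psi]^{1/2}+\|\psi^\bot\|+\|\nabla'\psi^\bot\|+\|\Psi-\psi_1\J\|
  \lesssim\eps .
$$
\end{lemma}

The second provides the test function.

\begin{lemma}\label{Lem.test}
Let $v\in W_0^{1,2}(I)$ and $\Phi:=\sqrt{h/h_\eps}\;v\J$.
Then $\Phi\in\Dom(Q_\eps)$ and
$$
  \|\Phi-v\J\|\lesssim\eps\,\|v\|_I,
  \qquad
  |Q_\eps(\Phi,\Psi)-\qeff(v,\psi_1)|\lesssim\eta\,\|v\|_{W^{1,2}(I)} .
$$
\end{lemma}

Given $G\in L^2(\Omega_0)$ with $\|G\|=1$, we choose $v:=(\Heff+i)^{-1}G_1$.
Then $\|v\|_I\le1$ and $\qeff[v]=\mathrm{Re}\,(v,G_1)_I\le1$,
whence $\|v\|_{W^{1,2}(I)}\lesssim1$.
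The equations for~$\Psi$ and~$v$, together with the two lemmata, give
\begin{align*}
  \big(G,[(\Heff-i)^{-1}\oplus0^\bot]F\big)
  =(v\J,F)
  &=(\Phi,F)+O(\eps)\\
  &=Q_\eps(\Phi,\Psi)-i\,(\Phi,\Psi)+O(\eps)\\
  &=\qeff(v,\psi_1)-i\,(v,\psi_1)_I+O(\eta)\\
  &=(G,\psi_1\J)+O(\eta)\\
  &=\big(G,(H_\eps-i)^{-1}F\big)+O(\eta).
\end{align*}
Taking the supremum over~$F$ and~$G$ proves~\eqref{bound}. \qed

\subsection{Proof of Lemma~\ref{Lem.energy}}

By self-adjointness, $\|\Psi\|\le1$ and
$Q_\eps[\Psi]=\mathrm{Re}\,(\Psi,F)\le1$.
The first two terms of~\eqref{form} are non-negative and the third is bounded,
so
$$
  \|D\psi\|^2+\eps^{-2}\,b[\Psi]\lesssim1 .
$$
In particular, $\|\nabla'\Psi\|^2=b[\Psi]+E_1\|\Psi\|^2\lesssim1$.
The function $h^{-1/2}-1$ and its transverse gradient are uniformly $O(\eps)$,
hence $\|\psi-\Psi\|+\|\nabla'(\psi-\Psi)\|\lesssim\eps$.
Now~\eqref{gap} yields
$$
  \|\psi^\bot\|^2+\|\nabla'\psi^\bot\|^2
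  \lesssim b[\psi]\le2\,b[\Psi]+2\,b[\psi-\Psi]\lesssim\eps^2 .
$$
Finally,
$\|\Psi-\psi_1\J\|\le\|\Psi-\psi\|+\|\psi^\bot\|\lesssim\eps$ and
$\|\partial_s\psi^\bot\|\le\|\partial_s\psi\|
\le\|D\psi\|+a\|\dot\theta\|_\infty\|\nabla'\psi\|\lesssim1$. \qed

\subsection{Proof of Lemma~\ref{Lem.test}}

We may assume $\|v\|_{W^{1,2}(I)}=1$, so that $\|D(v\J)\|\lesssim1$.
The function $h_\eps^{-1/2}$ is bounded and has a bounded gradient.
Hence $\phi:=h_\eps^{-1/2}v\J\in W_0^{1,2}(\Omega_0)$
and $\Phi=\sqrt{h}\,\phi\in\Dom(Q_\eps)$.
The factor $m:=\sqrt{h/h_\eps}\ge\frac12$ satisfies
$m^2-1=\eps\,(k^\eps-k)\cdot y/h_\eps$. Therefore
$|m-1|+|\nabla'm|\lesssim\eps\,|k-k^\eps|$, and
\begin{equation}\label{close}
  \|\Phi-v\J\|+\|\nabla'(\Phi-v\J)\|\lesssim\eps\,\|(k-k^\eps)\,v\|_I .
\end{equation}
As $k-k^\eps$ is bounded, this contains the first claim.
We now evaluate the three terms of~\eqref{form}.

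\medskip\noindent
\emph{The transverse term.}
By~\eqref{gap}, \eqref{close} and Lemma~\ref{Lem.Steklov},
$b[\Phi]=b[\Phi-v\J]\lesssim\eps^2\eta^2$.
The Schwarz inequality for the non-negative form~$b$
and Lemma~\ref{Lem.energy} give
\begin{equation}\label{T1}
  \eps^{-2}\,|b(\Phi,\Psi)|\le\eps^{-2}\,b[\Phi]^{1/2}\,b[\Psi]^{1/2}
  \lesssim\eta .
\end{equation}

\noindent
\emph{The potential term.}
Since $h^{-2}-1$, $\|\Phi-v\J\|$ and $\|\Psi-\psi_1\J\|$ are all $O(\eps)$,
\begin{equation}\label{T2}
  (h^{-2}\kappa^2\Phi,\Psi)=(\kappa^2v\J,\psi_1\J)+O(\eps).
\end{equation}

\noindent
\emph{The longitudinal term.}
From $Dy=0$ we get $Dh_\eps=-\eps\,\dot k^\eps\cdot y$, so that
$$
  h^{-1}D\phi-D(v\J)
  =\big(h^{-1}h_\eps^{-1/2}-1\big)\,D(v\J)
  +\tfrac{\eps}{2}\,h^{-1}h_\eps^{-3/2}\,(\dot k^\eps\cdot y)\,v\J .
$$
By Lemma~\ref{Lem.Steklov}, the norm of the right-hand side is $O(\eta)$.
As $\|D\psi\|\lesssim1$, it follows that
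\begin{equation}\label{T3}
  (h^{-1}D\phi,D\psi)
  =\big(D(v\J),D(\psi_1\J)\big)+\big(D(v\J),D\psi^\bot\big)+O(\eta).
\end{equation}
It remains to show that the term containing~$\psi^\bot$ is $O(\eta)$.
Write $\beta:=\dot\theta$. We have $\|\ader\psi^\bot\|\lesssim\eps$ by
Lemma~\ref{Lem.energy}, and $(\dot v\J,\partial_s\psi^\bot)=0$. Thus
$$
  \big(D(v\J),D\psi^\bot\big)
  =(\beta v\,\ader\J,\partial_s\psi^\bot)+O(\eps).
$$
We split $\beta=(\beta-\beta^\eps)+\beta^\eps$ and integrate the second part
by parts in~$s$, which is legitimate because
$\psi^\bot\in W_0^{1,2}(\Omega_0)$:
\begin{equation}\label{parts}
  (\beta v\,\ader\J,\partial_s\psi^\bot)
  =\big((\beta-\beta^\eps)\,v\,\ader\J,\partial_s\psi^\bot\big)
  -\big((\dot\beta^\eps v+\beta^\eps\dot v)\,\ader\J,\psi^\bot\big).
\end{equation}
By Lemmata~\ref{Lem.energy} and~\ref{Lem.Steklov}, the right-hand side is
$$
  O\big(\|(\beta-\beta^\eps)\,v\|_I+\eps\,\|\dot\beta^\eps v\|_I+\eps\big)
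  =O(\eta).
$$
Inserting \eqref{T1}--\eqref{T3} into~\eqref{form}
and comparing with~\eqref{product}, we arrive at
$Q_\eps(\Phi,\Psi)=\qeff(v,\psi_1)+O(\eta)$. \qed

\subsection{Proof of Corollary~\ref{Cor}}

The convergence follows from~\eqref{A2bis} and~\eqref{bound}.
Let $\rho>0$ and $N:=\lceil\eps/\rho\rceil$.
A shift by at most~$\eps/2$ is composed of~$N$ shifts by at most~$\rho/2$,
and any unit interval is covered by two intervals $[n,n+1]$. Hence
$$
  \sigma_f(\eps)\le\sqrt2\,\lceil\eps/\rho\rceil\,\sigma_f(\rho).
$$
We use this in~\eqref{bound} with $\rho=\tilde\delta(\eps)$
for~$\dot\theta$, and with $\rho=\delta(\eps)$ for $k_1,k_2$.
Since $\delta(\eps)\ge\eps$ for small~$\eps$, we obtain~\eqref{bound.KS}. \qed

%-------------------%
\section{Conclusion}\label{Sec.concl}
%-------------------%

\subsection{Comparison with the earlier rates}

For the curve of \cite[Ex.~6.1]{KS}, whose curvature~$k_1$ alternates
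between $1$ and $-1$ on unit intervals, $\sigma_k(\eps)=\sqrt{2\eps}$.
With $\dot\theta=0$, Theorem~\ref{Thm.main} gives $d(\eps)=O(\eps^{1/2})$,
whereas the bound of~\cite{KS} gives $O(\eps^{1/3})$.

The proof works for any extension of~$k$ and~$\dot\theta$ to~$\R$ which does
not increase their suprema, provided that~\eqref{sigma} is computed with the
same extension. For Lipschitz~$k$ and~$\dot\theta$, extension by the boundary
values thus gives the classical rate $O(\eps)$ on every interval~$I$.

\subsection{On the hypotheses}

Assumption~\ref{A1}(iii) served only to derive~\eqref{form}.
Without it, the theorem holds for the operator defined by that form,
which covers the self-overlapping tubes also allowed in~\cite{KS}.

To examine Assumption~\ref{A2}, let $I=\R$, let~$\Gamma$ be a straight line,
let $\omega=(-1,1)^2$, and let~$\theta$ be Lipschitz with $|\dot\theta|=1$
almost everywhere. Assumption~\ref{A1} holds and $k=0$.
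We have $\Heff=-\Delta_D^\R+C_\omega$, and $C_\omega>0$ because
$\J(t)=\cos(\pi t_1/2)\cos(\pi t_2/2)$ is not radial.
By~\eqref{form}, $\lambda_\eps:=\inf\sigma(H_\eps)$ is non-negative.
Comparing the norms of the two resolvents, we find
\begin{equation}\label{lower}
  d(\eps)\ge(1+\lambda_\eps^2)^{-1/2}-(1+C_\omega^2)^{-1/2}.
\end{equation}

Let~$\vartheta$ be another Lipschitz function with
$\gamma:=\|\theta-\vartheta\|_\infty\le1$.
A rotation by an angle at most~$\gamma$ maps~$\omega$ into $(1+\gamma)\omega$.
Hence~$\Omega_\eps$ contains the tube with angle~$\vartheta$ and thickness
$\eps/(1+\gamma)$. In this smaller tube we use the trial functions~$v\J$.
By domain monotonicity, \eqref{form} and~\eqref{product},
and since $(1+\gamma)^2-1\le3\gamma$,
\begin{equation}\label{mono}
  \lambda_\eps\le3\gamma\,\eps^{-2}E_1
  +\inf\sigma\big(-\Delta_D^\R+C_\omega\dot\vartheta^2\big).
\end{equation}

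It was asked in~\cite{KS} whether the norm-resolvent convergence holds
without Assumption~\ref{A2}. In general it does not.

\begin{example}
Let $\theta(s):=\dist(s,2^{-|n|}\Z)$ for $s\in[n,n+1]$, $n\in\Z$.
Given $n\ge0$, let~$\vartheta$ equal~$\theta$ on $(-\infty,n]$
and zero on $[n,\infty)$.
Then $\gamma\le2^{-n}$ and the infimum in~\eqref{mono} is zero.
Letting $n\to\infty$, we get $\lambda_\eps=0$.
By~\eqref{lower}, $d(\eps)\ge1-(1+C_\omega^2)^{-1/2}>0$ for every~$\eps$.
\end{example}

The second example shows that the factor
$\lceil\eps/\tilde\delta(\eps)\rceil$ cannot be deleted
from~\eqref{bound.KS}. In \cite[Sec.~5.5.2]{KS}, such a factor arises
from the derivative of the mollified~$\dot\theta$.

\begin{example}\label{Ex.scale}
Let~$\theta$ be the $1$-periodic function with
$\theta(s):=\dist(s,64^{-n}\Z)$ for $s\in I_n:=[2^{-n},2^{1-n}]$, $n\ge1$.
It vanishes at the end points of every~$I_n$,
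and Assumption~\ref{A2} holds by periodicity.
Take $\eps=4^{-n}$, and let~$\vartheta$ be zero on $I_n+\Z$
and equal to~$\theta$ elsewhere.
Then $\gamma\le64^{-n}=\eps^3$, and the mean of~$\dot\vartheta^2$
is $1-\sqrt\eps$.
The bottom of the spectrum of a periodic Schr\"odinger operator is at most
the mean of its potential, as one sees by testing with cut-offs of a constant.
Hence~\eqref{mono} gives
$\lambda_\eps\le C_\omega(1-\sqrt\eps)+3E_1\eps$.
By~\eqref{lower}, there is $c>0$ such that
$$
  d(\eps)\ge c\sqrt\eps\qquad\text{for }\eps=4^{-n}\text{ and all large }n .
$$
On the other hand, by~\eqref{A2bis} there is a positive
continuous~$\tilde\delta$ which tends to zero so fast that
$\sigma_{\dot\theta}(\tilde\delta(\eps))\le\eps$.
All curvature terms vanish here, so for this~$\tilde\delta$
the bound without the factor would assert that $d(\eps)=O(\eps)$.
\end{example}

\subsection{Planar strips}

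For a strip about a plane curve, take $\omega=(-1,1)$, $y=t$, $D=\partial_s$,
$Uw=\sqrt{\eps h}\;w\circ\mathcal{L}$, and let~$k$ be the signed curvature.
The proof applies with all terms containing~$\dot\theta$ deleted.
It gives $d(\eps)\le C(\eps+\sigma_k(\eps))$
with $\Heff=-\Delta_D^I-k^2/4$, which contains \cite[Thm.~6.3]{KS}.

\end{document}
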